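\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\par\medskip}
\newcommand\dg{\Delta_G}
\newcommand\Ste{Steingr\'{\i}msson}

\begin{document}

\begin{center}
{\Large\bf An Exchange Argument for the\\[3pt] Coloring Ideal of a Graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
To a simple graph $G$, \Ste\ attached an ideal $K$ whose generators are
read off from the permutations of the vertices. He proved that the
monomials of degree $n$ in $K$ correspond to the proper colorings of $G$
with $n+1$ colors. We give a short proof of this theorem, for the ideal
as originally defined, by choosing an extremal permutation and
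exchanging two of its letters.

The $h$-vector, the combinatorial structure and the Euler characteristic
of the coloring complex then follow in a few lines each.
\end{abstract}

\section{Introduction and preliminaries}

The coloring ideal $K_G$ of a graph $G$ was introduced by \Ste\
\cite{ste}. His main theorem, Theorem~9 of that paper, puts its
monomials in bijection with the colorings of $G$. In this note we derive
that theorem, and his results on the coloring complex, from one
criterion: a monomial lies in $K_G$ exactly when every edge is split by
one of its variables. No result from the works cited is used in our
proofs.

The generators of $K_G$ are defined by a statistic of Chung and Graham
\cite{cg} involving longest paths, and the difficulty is to find a
generator that divides the monomial of a given coloring. In
\cite[proofs of Theorems 6 and 14]{ste} this is done by construction.
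One extends the path statistic to ordered partitions and sorts each
color class by it. One must then check that the resulting permutation
has the same statistic as the partition. Beck, Braun and Cornejo
\cite{bbc} carry out this argument in detail, and Chow \cite{chow}
obtains the corresponding expansion from the theory of $P$-partitions.
Here the extension, the construction and the check are replaced by a
single exchange of two letters.

Later proofs of the Hilbert function formula use deletion and
restriction (Hultman \cite{hul}) or Ehrhart theory (Breuer and Dall
\cite{bd}; Breuer, Dall and Kubitzke \cite{bdk}). They start from
complexes described directly by the edges of $G$, so in effect they take
the criterion as a definition. With that definition, the four sentences
proving Theorem~\ref{main} below are the whole proof. The Euler
characteristic has been computed from Stanley's theorem \cite{sta} on
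$\chi_G(-1)$, in \cite{ste}, and from the topology of hyperplane
arrangements, which also gives the homotopy type \cite{hrw,hul,hs}. We
need only the fact that an acyclic digraph has a source.

Several ingredients are borrowed. The criterion is implicit in
\cite{ste}. Its easy half is Lemma~4 there, and our bijection is the one
given there, rewritten with sublevel sets as in the triangulated cube of
\cite{bdk}. Our weights encode Chow's peeling order. Choosing a
lexicographically extreme word is a standard device for partially
commuting letters \cite{ak}, and the alternating sum over sets of
sources goes back to Cartier and Foata \cite{cf} (see also \cite{ges}).
What we contribute is the exchange proof of the criterion and the
shorter route that results from putting it first.

From now on $G$ is a simple graph with vertex set $[d]=\{1,\ldots,d\}$,
where $d\ge1$. An \emph{$n$-coloring} is a map $[d]\to[n]$ that takes
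different values at the two ends of each edge, and $\chi_G(n)$ is the
number of these. A set \emph{splits} a pair of vertices if it contains
exactly one of them.

\begin{definition}\rm
Let $\pi=a_1\cdots a_d$ be a permutation of $[d]$. Its \emph{prefixes}
are the sets $\pi_k=\{a_1,\ldots,a_k\}$, for $0\le k\le d$. Let
$\ell(v)$ be the greatest length of a path in $G$ that ends at $v$ and
whose vertices occur from left to right in $\pi$. The \emph{weight} of
$v$ is $w(v)=d\cdot\ell(v)+v$, and the \emph{word} of $\pi$ is
$(w(a_1),\ldots,w(a_d))$. The \emph{cuts} of $\pi$ are $0$ and the
$k\in[d-1]$ with $w(a_k)<w(a_{k+1})$.
\end{definition}

Weights compare first by $\ell$ and then by label, so they are distinct,
and the cuts are those of \cite[Definition 2]{ste}. We use two
properties of the weights.
\begin{itemize}
\item[(W1)] If $a_ia_j$ is an edge and $i<j$, then $w(a_i)<w(a_j)$.
Indeed, the edge prolongs every left-to-right path ending at $a_i$.
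\item[(W2)] The function $w$ depends only on which end of each edge
comes first in $\pi$, since this determines the left-to-right paths.
\end{itemize}

\section{The coloring ideal}

Let $R$ be the polynomial ring over a field in the variables $x_S$, for
$S\subseteq[d]$, modulo the products $x_Sx_T$ with $S$ and $T$
incomparable. By a \emph{monomial} we always mean a nonzero one. The
monomials form a basis of $R$, and each is uniquely of the form
\[
M=x_{S_1}x_{S_2}\cdots x_{S_n},\qquad
S_1\subseteq S_2\subseteq\cdots\subseteq S_n\subseteq[d].
\]
We say that $M$ \emph{splits} a pair if some $S_i$ does, and that $\pi$
\emph{carries} $M$ if every $S_i$ is a prefix of $\pi$. Every chain
extends to a maximal one, so every monomial is carried by some
permutation.

\begin{definition}\rm
For a permutation $\pi$, let $m_\pi$ be the product of the $x_{\pi_k}$
over the cuts $k>0$ of $\pi$. The \emph{coloring ideal} $K_G$ is the
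ideal of $R$ generated by all the $m_\pi$.
\end{definition}

The $m_\pi$ are the basic coloring monomials of \cite{ste}. A monomial
lies in $K_G$ if and only if one of them divides it.

\begin{lemma}\label{split}
A monomial $M$ lies in $K_G$ if and only if it splits every edge of $G$.
\end{lemma}

\begin{proof}
Suppose $m_\pi$ divides $M$, and let $a_ia_j$ be an edge with $i<j$. By
(W1) the word of $\pi$ rises somewhere between positions $i$ and $j$. So
there is a cut $k$ with $i\le k<j$, and $\pi_k$ splits the edge.

Conversely, suppose $M$ splits every edge. Among the permutations
carrying $M$, choose $\pi$ with lexicographically greatest word. If
$m_\pi$ does not divide $M$, then $x_{\pi_k}$ is missing from $M$ for
some cut $k>0$. No other prefix splits $\{a_k,a_{k+1}\}$, so this pair
is not an edge. Exchanging $a_k$ and $a_{k+1}$ therefore changes no
weight, by (W2), and it changes no prefix except $\pi_k$. The new
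permutation still carries $M$, and its word is greater because
$w(a_k)<w(a_{k+1})$. This is a contradiction.
\end{proof}

Given $M=x_{S_1}\cdots x_{S_n}$ as above, put $S_{n+1}=[d]$ and
\[
\phi_M(v)=\min\{i : v\in S_i\}.
\]

\begin{theorem}\label{main}
For every $n\ge0$, the map $M\mapsto\phi_M$ is a bijection from the
monomials of degree $n$ in $K_G$ to the $(n+1)$-colorings of $G$.
\end{theorem}

\begin{proof}
It is a bijection from all monomials of degree $n$ to all maps
$\phi:[d]\to[n+1]$. Its inverse is given by $S_i=\{v:\phi(v)\le i\}$.
We have $\phi_M(u)\ne\phi_M(v)$ exactly when $M$ splits $\{u,v\}$. So,
by Lemma~\ref{split}, $\phi_M$ is a coloring exactly when $M\in K_G$.
\end{proof}

For example, let $G$ be the path with edges $12$, $23$, $34$, and let
$M=x_\emptyset x_{13}^2$. Then $\phi_M$ gives color $2$ to the vertices
$1,3$ and color $4$ to the vertices $2,4$. The permutation $3124$
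carries $M$ and has word $(3,1,6,8)$, but $x_{123}$ is missing from $M$
although $3$ is a cut. The exchange produces $\pi=3142$, with word
$(3,1,8,6)$, and $m_\pi=x_{13}$ divides $M$.

Put $W_G(t)=(1-t)^{d+1}\sum_{n\ge0}\chi_G(n)t^n$. Since $\chi_G(0)=0$,
the theorem gives the following.

\begin{corollary}\label{hilb}
The Hilbert function of $K_G$ is $\chi_G(n+1)$ for all $n\ge0$, and its
Hilbert series is $t^{-1}W_G(t)/(1-t)^{d+1}$.
\end{corollary}

\begin{remark}\rm
We have not needed the Chung--Graham formula
$W_G(t)=\sum_\pi t^{c(\pi)}$, where $c(\pi)$ is the number of cuts
\cite[Theorem 6]{ste}, but it follows quickly. Let $M\in K_G$. The proof
of Lemma~\ref{split} gives a $\pi$ that carries $M$ and has
$m_\pi\mid M$. Any such $\pi$ lists the color classes of $\phi_M$ in
increasing order, so $M$ determines its weights, by (W2). It has no cut
inside a class, so it lists each class by decreasing weight. Hence $\pi$
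is unique (and is the permutation constructed in \cite{ste}). Thus the
monomials of $K_G$ are, without repetition, the products of an $m_\pi$
with a monomial in $x_{\pi_0},\ldots,x_{\pi_d}$. The Hilbert series is
therefore $\sum_\pi t^{c(\pi)-1}/(1-t)^{d+1}$, and
Corollary~\ref{hilb} gives the formula.
\end{remark}

\section{The coloring complex}

In this section $d\ge3$, and a \emph{chain} is a chain, possibly empty,
of nonempty proper subsets of $[d]$. The \emph{coloring complex} $\dg$
consists of the chains $F$ with $\prod_{S\in F}x_S\notin K_G$. The
$m_\pi$ are square-free and involve neither $x_\emptyset$ nor $x_{[d]}$,
so $R/K_G$ is the face ring of $\dg$ with the two cone points
$\emptyset$ and $[d]$ added.

For an edge $e$, let $\Sigma_e$ be the complex of chains none of whose
members splits $e$. Lemma~\ref{split} says that
\begin{equation}\label{union}
\dg=\bigcup_{e}\Sigma_e .
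\end{equation}
In particular $\dg$ has no faces if $G$ has no edges.

Let $B_c$ denote the order complex of the nonempty proper subsets of
$[c]$. It is the barycentric subdivision of the boundary of a
$(c-1)$-simplex, hence a $(c-2)$-sphere with $c!$ facets. A set splits
no member of a collection $E$ of edges exactly when it is a union of
components of the graph $([d],E)$. Hence, for nonempty $E$,
\begin{equation}\label{meet}
\bigcap_{e\in E}\Sigma_e\cong B_c,
\qquad\mbox{where $([d],E)$ has $c$ components.}
\end{equation}
So $\dg$ has dimension $d-3$ if $G$ has an edge, and its $h$-vector is
the list of coefficients of
$h(t)=\sum_{F\in\dg}t^{|F|}(1-t)^{d-2-|F|}$.

The next three theorems are Theorems 13, 14 and 17 of \cite{ste}.

\begin{theorem}
Let $T_G(n)=n^d-\chi_G(n)$ be the tail of the chromatic polynomial. Then
\[
\frac1t\sum_{n\ge0}T_G(n)t^n=\frac{h(t)}{(1-t)^d}.
\]
\end{theorem}

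\begin{proof}
Both sides count the monomials outside $K_G$ by degree. By the proof of
Theorem~\ref{main} there are $T_G(n+1)$ of degree $n$, and $T_G(0)=0$.
Grouping them instead by the chain $F$ of nonempty proper sets that
occur in them gives $(1-t)^{-2}\sum_{F\in\dg}(t/(1-t))^{|F|}$.
\end{proof}

\begin{theorem}
Let $e$ and $f=ij$ be distinct edges of $G$ in part 2, and $e$ any edge
in part 1.
\begin{enumerate}
\item The complex $\Sigma_e$ is a $(d-3)$-sphere isomorphic to
$B_{d-1}$. Its $(d-1)!$ facets are facets of $\dg$, and every facet of
$\dg$ lies in exactly one such edge-sphere.
\item The intersection $\Sigma_e\cap\Sigma_f$ is a $(d-4)$-sphere
isomorphic to $B_{d-2}$. It separates $\Sigma_e$ into two halves. One
holds the vertices of $\Sigma_e$ that contain $i$ but not $j$, and the
other holds those that contain $j$ but not $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
One edge leaves $d-1$ components and two edges leave $d-2$. So
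(\ref{union}) and (\ref{meet}) give everything except the separation;
two edge-spheres share no facet because their intersection has lower
dimension.

The complement of $\Sigma_f$ in $\Sigma_e$ is the union of the open
stars of the vertices of the two kinds described. Vertices of different
kinds are incomparable sets, so their open stars are disjoint. The
component of $i$ in $([d],\{e\})$ is the least vertex of the first kind,
so its open star meets those of all vertices of that kind. The same
holds for $j$. Thus the complement has exactly the two components
stated.
\end{proof}

\begin{corollary}
If $G$ has $q$ edges, then $\dg$ has $h(1)=q\cdot(d-1)!$ facets.
\end{corollary}

\begin{theorem}\label{euler}
If $G$ has $a(G)$ acyclic orientations, then the reduced Euler
characteristic $\sum_{F\in\dg}(-1)^{|F|-1}$ equals
$(-1)^{d-1}(a(G)-1)$.
\end{theorem}

\begin{proof}
Give an ordered partition of an $m$-set into $k$ blocks the sign
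$(-1)^{m-k}$. For any acyclic digraph, the ordered partitions of its
vertices in which every arc points to a later block have total sign $1$.
This is clear when there are no vertices. Otherwise the first block $B$
is an arbitrary nonempty set of sources, and the other blocks form such
a partition of what remains. By induction the total is
$\sum_B(-1)^{|B|-1}=1$, since there is at least one source.

Taking successive differences identifies chains $F$ with ordered
partitions of $[d]$ into $|F|+1$ blocks. By Lemma~\ref{split}, $F$ is a
non-face exactly when no block contains an edge. In that case exactly
one orientation of $G$ points every edge to a later block, and it is
acyclic. So the non-faces have total sign $a(G)$. All chains together
have total sign $1$, by the case of the digraph with no arcs. Hence
$\sum_{F\in\dg}(-1)^{d-1-|F|}=1-a(G)$.
\end{proof}

\begin{remark}\rm
If $G$ has an edge, the ordinary Euler characteristic is thus $a(G)$ for
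odd $d$ and $2-a(G)$ for even $d$. The statement in \cite{ste} that it
equals $a(G)$ must be read with this correction of sign, as it is in
\cite{jon,hul}. For the path on four vertices, $a(G)=8$, while $\dg$ is
a graph with $12$ vertices and $18$ edges.
\end{remark}

\bigskip
\centerline{\sc Open problems}
\medskip

Of the questions raised in \cite{ste}, the Cohen--Macaulay property was
settled by Jonsson \cite{jon} and shellability by Hultman \cite{hul}.
Another asks for the minimal generators of $K_G$. Omitting a set from a
chain merges two consecutive blocks. So, by Lemma~\ref{split}, the
minimal monomial generators correspond to the ordered partitions of
$[d]$ in which no block contains an edge and every two consecutive
blocks are joined by one. We do not know a useful formula for their
number.

\begin{thebibliography}{99}\small

\bibitem{ak} A. V. Anisimov and D. E. Knuth, Inhomogeneous sorting,
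\emph{Internat. J. Comput. Inform. Sci.} 8 (1979), 255--260.

\bibitem{bbc} M. Beck, B. Braun and A. Cornejo, Generating functions of
$q$-chromatic polynomials, arXiv:2509.22946.

\bibitem{bd} F. Breuer and A. Dall, Viewing counting polynomials as
Hilbert functions via Ehrhart theory, arXiv:0911.5109.

\bibitem{bdk} F. Breuer, A. Dall and M. Kubitzke, Hypergraph coloring
complexes, arXiv:1104.0483.

\bibitem{cf} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de
commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer,
1969.

\bibitem{chow} T. Y. Chow, Descents, quasi-symmetric functions, and the
chromatic symmetric function, arXiv:math/9712229.

\bibitem{cg} F. R. K. Chung and R. L. Graham, On the cover polynomial of
a digraph, \emph{J. Combin. Theory Ser. B} 65 (1995), 273--290.

\bibitem{ges} I. M. Gessel, Acyclic orientations and chromatic
generating functions, \emph{Discrete Math.} 232 (2001), 119--130.

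\bibitem{hs} P. Hersh and E. Swartz, Coloring complexes and
arrangements, \emph{J. Algebraic Combin.} 27 (2008), 205--214.

\bibitem{hrw} J. Herzog, V. Reiner and V. Welker, The Koszul property in
affine semigroup rings, \emph{Pacific J. Math.} 186 (1998), 39--65.

\bibitem{hul} A. Hultman, Link complexes of subspace arrangements,
arXiv:math/0507314.

\bibitem{jon} J. Jonsson, The topology of the coloring complex,
\emph{J. Algebraic Combin.} 21 (2005), 311--329.

\bibitem{sta} R. P. Stanley, Acyclic orientations of graphs,
\emph{Discrete Math.} 5 (1973), 171--178.

\bibitem{ste} E. \Ste, The coloring ideal and coloring complex of a
graph, \emph{J. Algebraic Combin.} 14 (2001), 73--84.

\end{thebibliography}

\end{document}
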